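\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\HC}{\overline{HC}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\proof}{\noindent{\bf Proof\ \ }}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\step}[1]{\bigskip\noindent{\it Step #1.}\ }
\newcommand{\pf}{\medskip\noindent{\it Proof.}\ }
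\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}

\title{Homology and higher extensions for current algebras\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent {\bf Abstract.} Feigin and Loday suggested that the cohomology of a current algebra $\fg\ot A$ is freely generated by classes coming from the cyclic homology of $A$. This is true for smooth curves and false in general. We prove a corrected statement for every simple Lie algebra $\fg$ and every smooth algebra $A$. All the predicted generators occur, and in each degree the remaining generators of the minimal model come from finitely many Schur functors of $\Omega^1_A$, whose shapes depend only on $\fg$. We apply this to finite-dimensional modules over twisted forms of current algebras in dimension at least two. Two simple modules lie in the same block exactly when some $\Ext$ group between them is nonzero. We find the asymptotic size of every second $\Ext$ group, starting from the first nonzero one, and the order of growth of all of them together.

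\bigskip

\noindent {\bf Keywords:} current algebras, Lie algebra homology, cyclic homology, higher extensions, twisted forms

\bigskip

\noindent {\bf MSC2020:} primary 17B56; secondary 17B65, 18G15, 19D55
\end{small}

\section{Introduction}

Fix a finite-dimensional simple Lie algebra $\fg$ over an algebraically closed field $k$ of characteristic zero. An affine variety $X$ with coordinate ring $A$ has a {\em current algebra} $\fg\ot A$. Its {\em twisted forms} are the Lie algebras over $A$ which become the current algebra on a finite Galois cover of $X$. Their finite-dimensional simple modules are tensor products of evaluation modules \cite{LP}. The groups $\Ext^1$ and the blocks were found in increasing generality in \cite{CM,Ko,NS,AL}, and the answer involves only the points of $X$ and their cotangent spaces.

Neher and Savage \cite{NS2} asked for the higher $\Ext$ groups and their relation to the geometry of $X$. Already for the trivial module, this contains the older problem of describing the homology of $\fg\ot A$. For $\mathfrak{gl}_\infty$, the theorem of Loday, Quillen and Tsygan \cite{LQ,Ts} expresses it as the free graded commutative coalgebra on the cyclic homology of $A$. Feigin and Loday proposed an analogue for a simple Lie algebra with exponents $m_1,\ldots,m_\ell$; see \cite[Chapter 10]{Lo} and \cite[Section 1]{FGT}. The basic invariant polynomials define maps
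\begin{equation}\label{FLmap}
H_n(\fg\ot A,\fg)\longrightarrow\bigoplus_{i=1}^\ell\HC^{(m_i)}_{n-1}(A)
\end{equation}
to Adams components of reduced cyclic homology. The suggestion was that these maps are onto, and that the dual classes generate the cohomology freely. This holds for smooth curves \cite{Te98,FGT}. For $A=k[x]/(x^r)$ it is the strong Macdonald conjecture, proved by Fishel, Grojnowski and Teleman \cite{FGT}. It fails in general \cite{Te02}. For fixed $\fg$ and $\dim X\geq2$, the descriptions that we know of concern degrees two and three \cite{Ka,Ca,BDMN}, or the stable range in classical types.

\bigskip

Our main result says what is true instead. In Section 2 we introduce the homotopy groups $K_n(A)$ of the Chevalley--Eilenberg coalgebra of $(\fg\ot A,\fg)$. They are the homological counterpart of the generators of a Sullivan minimal model, and the Feigin--Loday formula would identify them with the right-hand side of (\ref{FLmap}). In Section 3 we prove that they are local on $X$. Although chains of degree $n$ are functions of $n$ points, each $K_n$ is built from finitely many kinds of tensor fields at a single point.

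In Section 4 we deduce that for every $\fg$ and every smooth $A$ there is a natural exact sequence
$$0\longrightarrow T_n(A)\longrightarrow K_n(A)\longrightarrow\bigoplus_{i=1}^\ell\HC^{(m_i)}_{n-1}(A)\longrightarrow0$$
(Theorem \ref{main}). The correction $T_n(A)$ has a finite filtration by Schur functors $S_\lambda\Omega^1_A$. The partitions $\lambda$ depend only on $\fg$ and $n$, and all of them contain the square $(2,2)$. In particular, (\ref{FLmap}) is onto for smooth varieties of any dimension. The correction vanishes on curves, which explains why the original formula holds there.

Section 5 returns to modules over twisted forms. At a smooth point of dimension $d\geq2$, two simple modules in the same block always have a nonzero $\Ext$ group. If $\delta$ is the first degree in which this happens, then $\Ext^\delta$ and $\Ext^{\delta+1}$ are finite-dimensional, while the part of $\Ext^{\delta+2j}$ of weight at most $N$ has dimension asymptotic to
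$$\dim\Ext^\delta\cdot\frac{(d-1)^j}{j!\,(dj)!}\,N^{dj}$$
(Theorem \ref{ext}). The same theorem gives the order of growth of the total $\Ext$ space. It follows that infinitely many corrections $T_n$ are nonzero on every smooth surface. We have no closed formula for the multiplicities of the $S_\lambda\Omega^1_A$ or for the differential of the minimal model. We also do not treat the ramified points of more general twisted current algebras.

The proof of locality adjoins one auxiliary variable and uses it to separate points on a line, where the homology factorizes. A noetherianity theorem of Sam and Snowden \cite{SS} carries this information to all dimensions at once. Localization near diagonals goes back to Gelfand and Fuchs; for its algebraic form, see Hennion and Kapranov \cite{HK}. Noetherianity of tensor fields was applied to Lie algebra homology in \cite{FKK}, and our use of functors on finite sets follows Pirashvili \cite{Pi}. The idea of estimating an Euler characteristic along a complex ray comes from work on superconformal indices \cite{CKKN}.

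\bigskip

\noindent
{\bf Notation.} Unless they are Lie algebras, algebras are nonzero, commutative and unital over $k$. We write $\bar A=A/k$. The free graded commutative algebra or coalgebra on $V$ is $\Sym V$, and $V[n]$ is $V$ with homological degrees raised by $n$. The symmetric group is $\Sigma_N$, and $[N]=\{1,\ldots,N\}$. We fix a Cartan subalgebra $\fh\subseteq\fg$. The root lattice is $Q$, and $L(\mu)$ is the simple $\fg$-module of dominant highest weight $\mu$. The main results quoted from the literature are stated in Appendix A.

\section{Homotopy Groups and Functors of Algebras}

A {\em simply connected coalgebra} is a nonnegatively graded cocommutative dg coalgebra $C$ with $C_0=k$ and $C_1=0$. Quillen attaches to it the free graded Lie algebra $\cQ(C)$ on $C_{>0}[-1]$, with the cobar differential. The {\em homotopy groups} of $C$ are $\pi_n(C)=H_{n-1}(\cQ(C))$, for $n\geq2$. Projection onto the generators gives a Hurewicz map from $\pi_n(C)$ to the primitive part of $H_n(C)$.

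The relative Chevalley--Eilenberg complex $C(A)=\Lambda^*(\fg\ot\bar A)_\fg$ is a simply connected coalgebra, since $\fg$ has no coinvariants. Its homology is $H_*(\fg\ot A,\fg)$. If $A$ has a $k$-point, then $H_*(\fg\ot A)\cong H_*(\fg)\ot H_*(\fg\ot A,\fg)$, so nothing is lost by working relative to $\fg$.

Suppose that $A$ is augmented, and let $U$ be a finite-dimensional $\fg$-module, viewed as an evaluation module. The relative chain complex $C^U(A)$ with coefficients in $\Sym(U[2])$ is again a simply connected coalgebra. It has an extra grading by the degree in $U$, and its part of degree $0$ is $C(A)$.

\begin{definition}{\em We put $K_n(A)=\pi_n(C(A))$, and we let $E_n(A,U)$ be the part of $\pi_{n+2}(C^U(A))$ of degree $1$ in $U$.}
\end{definition}

By Proposition \ref{quillen}, there are convergent spectral sequences with first pages
\begin{align}
\Sym K_*(A)&\ \Longrightarrow\ H_*(\fg\ot A,\fg),\label{ss1}\\
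E_*(A,U)\ot\Sym K_*(A)&\ \Longrightarrow\ H_*(\fg\ot A,\fg;U).\label{ss2}
\end{align}
All their differentials strictly lower the number of factors from $K_*(A)$.

\bigskip

We shall let $A$ vary. Let $\mathbf{Fin}$ be the category of finite sets and all maps. A {\em $\mathbf{Fin}$-module} is a contravariant functor $M$ from $\mathbf{Fin}$ to vector spaces. An algebra $A$ gives a covariant functor $A^{\ot\bullet}:S\mapsto A^{\ot S}$, and we put
$$M\at A=M\ot_{\mathbf{Fin}}A^{\ot\bullet}.$$
The module represented by $[r]$ gives $A^{\ot r}$. Derivations of $A$ act on $A^{\ot\bullet}$, and hence on $M\at A$ and on its derived functors $\Tor_i(M,A^{\ot\bullet})$, naturally in $M$.

Since $(\Sym V)^{\ot S}=\bigoplus_N k[\Hom([N],S)]\ot_{\Sigma_N}V^{\ot N}$, we have
\begin{equation}\label{free}
M\at{\Sym V}=\bigoplus_{N\geq0}M([N])\ot_{\Sigma_N}V^{\ot N}.
\end{equation}
This also holds for a super vector space $V$, and it is exact in $M$. In particular, $M(S)$ is the multilinear part of $M\at{k[v_S]}$, where $v_S=(v_i)_{i\in S}$. A map $f:S'\to S$ acts through the substitution $v_i\mapsto\prod_{f(j)=i}v_j$. Thus morphisms of $\mathbf{Fin}$-modules are the same as natural transformations of the associated functors, and both morphisms and exactness can be read off from polynomial algebras.

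The functors $\bar A^{\ot r}$ and $S_\lambda\Omega^1_A$ are cokernels of natural maps between finite sums of tensor powers of $A$. They therefore come from finitely generated $\mathbf{Fin}$-modules, and we denote the second of these by $\Omega^\lambda$. Here the Schur functor $S_\lambda$ is taken over $A$. For $\lambda=(1^j)$ we obtain the module $\Omega^j$ of $j$-forms. Let $Z^j\subseteq\Omega^j$ be the kernel of the de Rham differential. By the Poincar\'e lemma, $\Omega^j/Z^j\cong Z^{j+1}$.

Call $M$ {\em $A$-acyclic} if $\Tor_i(M,A^{\ot\bullet})=0$ for all $i>0$.

\begin{lemma}\label{acyclic}
The module which gives $\bar A^{\ot r}$ is $A$-acyclic for every $A$. The module $\Omega^\lambda$ is $A$-acyclic for every smooth $A$.
\end{lemma}

\proof Let $A_\bullet\to A$ be a simplicial resolution by polynomial algebras. By (\ref{free}) and the K\"unneth formula, its tensor powers form a flat resolution of $A^{\ot\bullet}$. So $\Tor_i(M,A^{\ot\bullet})$ is the $i$th homology of $M\at{A_\bullet}$. The first claim follows, because $\bar A_\bullet$ resolves $\bar A$. If $A$ is smooth, then the degreewise free $A_\bullet$-module $\Omega^1_{A_\bullet}$ resolves the projective $A$-module $\Omega^1_A$ \cite{Qu70}. Its tensor powers over $A_\bullet$ then resolve those of $\Omega^1_A$, and Schur functors are direct summands of tensor powers.\qed

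For a finite set $S$, let $M[S]$ be the part of $M\at{k[x,v_S]}$ which is multilinear in the $v_i$. Its degree in the extra variable $x$ is unrestricted. The substitution $v_i\mapsto xv_i$, with the other variables fixed, defines an operator $x_i$ on $M[S]$. In this way $M\mapsto M[S]$ is an exact functor to modules over $k[x_i:i\in S]$.

\begin{lemma}\label{criterion}
Let $M$ be a finitely generated $\mathbf{Fin}$-module. Suppose that $x_i-x_j$ is locally nilpotent on $M[S]$ for all $S$ and all $i,j\in S$. Then $M$ has finite length. Each composition factor is either some $Z^j$ with $j\geq0$, or some $\Omega^\lambda$ with $\lambda_1\geq2$.
\end{lemma}

\proof We may assume that $M$ is generated by one element $m\in M(S)$. If $S$ is empty, then $M$ is a quotient of $Z^0$, so suppose that it is not. For every polynomial algebra $A$, the substitutions $v_i\mapsto a_i$ in $m$ define a surjection $A^{\ot S}\to M\at A$. Choose $s$ such that $(x_i-x_j)^sm=0$ for all $i,j$. Substituting $x\mapsto f$ and $v_i\mapsto a_i$, we see that the surjection kills the ideal generated by $(f_i-f_j)^s$, where $f_i$ is $f$ placed in the $i$th factor. By polarization, it kills the $s$th power of the ideal $I_{ij}=(f_i-f_j:f\in A)$. It therefore kills a power of $I=\sum I_{ij}$, with exponent independent of $A$.

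Now $I$ is the kernel of the multiplication $A^{\ot S}\to A$. So $I^r/I^{r+1}$ is naturally the $r$th symmetric power of $(\Omega^1_A)^{\oplus(|S|-1)}$, which is a finite sum of Schur functors of $\Omega^1_A$. Hence $M$ has a finite filtration by quotients of modules $\Omega^\lambda$.

It remains to see that the modules in the statement are simple. This is a form of Rudakov's theorem on tensor fields \cite{Ru}, and it has a short proof. Put $n=|\lambda|$, and fix a natural surjection $V^{\ot n}\to S_\lambda V$. A nonzero submodule of $\Omega^\lambda$ gives, for large $\dim V$, a nonzero subspace of $\Sym V\ot S_\lambda V$ which is stable under derivations. Applying constant and linear vector fields, we find that it contains $1\ot S_\lambda V$. By naturality, the submodule contains the images of all tensors $da_1\ot\cdots\ot da_n$. If $\lambda=(1^n)$, these span $Z^n$, so $Z^n$ is simple. If $\lambda_1\geq2$, we can take the surjection to be symmetric in the first two factors. The identity
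$$2f\,da\cdot db=d(fa)\cdot db+da\cdot d(fb)-df\cdot d(ab)$$
then shows that these images span all of $\Omega^\lambda$ over $k$.\qed

\section{Locality of the Homotopy Groups}

Each term of $C(A)$, and hence each term of $\cQ(C(A))$, is a natural direct summand of a finite sum of functors $\bar A^{\ot r}$. So $\cQ(C(A))[1]$ comes from a complex $\cK_\bullet$ of finitely generated $\mathbf{Fin}$-modules. We write $K_n$ for its $n$th homology module. It is finitely generated by Theorem \ref{noether}, and $K_n\at A=K_n(A)$ for polynomial algebras $A$.

\begin{theorem}\label{locality}
\begin{enumerate}
\item[{\rm(1)}] Each $K_n$ has finite length, with composition factors among the $Z^j$ and the $\Omega^\lambda$ with $\lambda_1\geq2$.
\item[{\rm(2)}] Let $A$ be a polynomial algebra in finitely many variables, augmented at the origin. Then $E_n(A,U)$ is finite-dimensional for all $n$ and $U$.
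\end{enumerate}
\end{theorem}

\proof The argument has five steps. The first two concern $\fg[x]$ and its ideals $\fu_s=\fg\ot x^sk[x]$. They give a multiplicative form of the level zero case of Teleman's vanishing theorem \cite{Te95}.

\step1 Let $V'$ be a tensor product of finite-dimensional evaluation modules of $\fg[x]$ at nonzero points. Then $\fg[x]$ acts trivially on $\cH^q=\varinjlim_sH^q(\fu_s;V')$.

\pf The action on $V'$ extends to $\fg[x,x^{-1}]$. For $\xi$ in this algebra and any $s$, we have $[\xi,\fu_{s'}]\subseteq\fu_s$ when $s'$ is large. The usual formula
$$(\xi c)(y_1,\ldots,y_q)=\xi\,c(y_1,\ldots,y_q)-\sum_ic(y_1,\ldots,[\xi,y_i],\ldots,y_q)$$
therefore defines an action of $\fg[x,x^{-1}]$ on the direct limit of the cochain complexes, and so on $\cH^q$. The subalgebra $\fh$ acts semisimply on $\cH^q$, with finitely many weights.

Let $c\in\cH^q$ be a nonzero vector of weight $\mu$. A Lie algebra acts trivially on its own cohomology, so some $\fu_s$ kills $c$. For every root $\alpha$, the vector $c$ is then a highest weight vector for the $\mathfrak{sl}_2$-triple $(e_\alpha x^s,h_\alpha,f_\alpha x^{-s})$. The last element of this triple acts nilpotently, so $\mu(h_\alpha)\geq0$. As this holds for both $\alpha$ and $-\alpha$, we have $\mu=0$. Thus $\fh$ acts as zero, and so does the ideal that it generates, which is all of $\fg[x,x^{-1}]$.

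\step2 Let $V$ and $V'$ be tensor products of finite-dimensional evaluation modules at disjoint sets of points. Then the coproduct induces an isomorphism
$$H_*(\fg[x],\fg;V\ot V')\longrightarrow H_*(\fg[x],\fg;V)\ot H_*(\fg[x],\fg;V').$$

\pf It suffices to prove the corresponding statement for the cup product in cohomology. Indeed, Theorem \ref{GL} then shows that all these spaces are finite-dimensional in each degree, and we may dualize. By associativity and translation, we may assume that $V$ is an evaluation module at $0$.

Write $C^n(N)=\Hom_\fg(\Lambda^n\fu_1,N)$ for the relative cochains with values in $N$. Let $C^*_c(V)\subseteq C^*(V)$ consist of the cochains which factor through some $\fu_1/\fu_s$. This is the inclusion of the direct sum of the homogeneous components in their product, so it is a quasi-isomorphism by Theorem \ref{GL}.

Let $F^pC^n(V\ot V')$ consist of the cochains which, for some $s$, vanish whenever more than $n-p$ arguments lie in $\fu_s$. This filtration is finite in each degree. It is the union of the Hochschild--Serre filtrations for the ideals $\fu_s$, so its spectral sequence is the direct limit of theirs. By Step 1, its first page is
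$$\varinjlim_s\Hom_\fg\big(\Lambda^p(\fu_1/\fu_s),V\ot H^q(\fu_s;V')\big)=C^p_c(V)\ot\cH^q,$$
with the differential of $C^*_c(V)$.

If $V=k$, the second page is concentrated in $p=0$ by Theorem \ref{GL}. Hence restriction is an isomorphism $H^q(\fg[x],\fg;V')\to\cH^q$. Choose a linear lift of $\cH^*$ to cocycles in $C^*(V')$. For general $V$, the cup product is now a filtered chain map $C^*_c(V)\ot\cH^*\to C^*(V\ot V')$. It is an isomorphism on first pages, and so it is a quasi-isomorphism.

\bigskip

Let $C(U)[S]$ be the part of the chain complex of $(\fg\ot k[x,v_S],\fg)$ with coefficients in $U$ which is multilinear in $v_S$. For $U=k$ we write $C[S]$. As in Section 2, these are complexes of modules over $k[x_i:i\in S]$.

\step3 Let $S=S'\sqcup S''$, where either part may be empty. The component
$$C(U)[S]\longrightarrow C[S']\ot C(U)[S'']$$
of the coproduct becomes a quasi-isomorphism when we invert the $x_i-x_j$ with $i\in S'$ and $j\in S''$ and, if $U$ is nontrivial, also the $x_i$ with $i\in S'$.

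\pf A multilinear chain distributes the variables $v_i$ among its factors. Thus, as a graded space,
$$C(U)[S]=\bigoplus_\pi C_*\Big(\fg[x],\fg;\ U\ot\bigotimes_{B\in\pi}\fg[x_B]\Big)[\,|\pi|\,],$$
where $\pi$ runs over the set partitions of $S$. Here $\fg[x_B]$ stands for the copy $\fg[x]\prod_{i\in B}v_i$ of the adjoint module, and $x_i$ acts as $x_B$ for $i\in B$. The differential is that of the individual summands, plus terms which merge two blocks.

The localization kills each summand having a block that meets both $S'$ and $S''$. Filtering both sides by the number of blocks, we are reduced to the map
\begin{equation}\label{onepartition}
C_*(\fg[x],\fg;N'\ot N'')\longrightarrow C_*(\fg[x],\fg;N')\ot C_*(\fg[x],\fg;N''),
\end{equation}
where $N'=\bigotimes_{B\in\pi'}\fg[x_B]$ and $N''=U\ot\bigotimes_{B\in\pi''}\fg[x_B]$, for partitions $\pi'$ of $S'$ and $\pi''$ of $S''$.

The cone $Y$ of (\ref{onepartition}) is a bounded below complex of nonnegatively graded free modules over the polynomial ring in the $x_B$. Its reduction modulo all the variables has finite-dimensional homology in each degree, by Theorem \ref{GL}. It follows that each $H_n(Y)$ is finitely generated. To see this, use induction on the number of variables, the injection $H_n(Y)/x_BH_n(Y)\to H_n(Y/x_BY)$, and the graded Nakayama lemma.

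At a closed point of the open set in question, (\ref{onepartition}) specializes to the map of Step 2. So the fibre of $Y$ is exact there. If the localization of $Y$ at that point had homology, its lowest homology module would have zero fibre, contrary to Nakayama's lemma.

\step4 Part (1) holds.

\pf By Lemma \ref{criterion} and the Nullstellensatz, it is enough to show that $K_n[S]$ vanishes after localization at any point $z\in k^S$ whose coordinates are not all equal. Write $S=S'\sqcup S''$, with both parts nonempty and $z_i\neq z_j$ for $i\in S'$ and $j\in S''$. The coproduct, followed by setting variables to zero, is a map of coalgebras
$$\phi:\ C(k[x,v_S])\longrightarrow C(k[x,v_{S'}])\ot C(k[x,v_{S''}]).$$
On the part which is multilinear in $v_T$ and free of the other $v_i$, for $T\subseteq S$, it is the map $C[T]\to C[T\cap S']\ot C[T\cap S'']$ of Step 3.

Filter the source and target of $\cQ(\phi)$ by bracket length. These filtrations are finite in each degree. In bracket length $r$, the multilinear part of the source is, up to a shift, a natural direct summand of
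$$\bigoplus_{S=T_1\sqcup\cdots\sqcup T_r}C_{>0}[T_1]\ot\cdots\ot C_{>0}[T_r],$$
where the $T_a$ may be empty. The target has the same form. By Step 3, the multilinear part of $\cQ(\phi)$ is a quasi-isomorphism after localization at $z$.

By Proposition \ref{quillen}, the homotopy groups of the target of $\phi$ are $K_n(k[x,v_{S'}])\oplus K_n(k[x,v_{S''}])$. Neither summand involves all the variables $v_i$, so the multilinear part is zero.

\step5 Part (2) holds.

\pf Let $\fm$ denote the augmentation ideal. The terms of the complex defining $E_*(A,U)$ are natural direct summands of finite sums of functors $\fm^{\ot r}$. Their multilinear parts are contravariant functors on finite sets and surjections, and $\fm^{\ot r}$ gives the functor represented by $[r]$. Formula (\ref{free}) holds in this setting as well. By Theorem \ref{noether}, there are finitely many multilinear classes $m\in E_n(k[v_S],U)$ such that the images of the substitution maps $\fm^{\ot S}\to E_n(A,U)$ span $E_n(A,U)$.

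Let $z\in k^S$ be nonzero. Put $S'=\{i:z_i\neq0\}$ and $S''=S\setminus S'$. We repeat Step 4 for the map
$$C^U(k[x,v_S])\longrightarrow C(k[x,v_{S'}])\ot C^U(k[x,v_{S''}]),$$
keeping only the part of degree $1$ in $U$. No homotopy class of the target involves both $U$ and a variable from $S'$. Hence the multilinear part of $E_n(k[x,v_S],U)$ is supported at the origin of $k^S$. Each generator $m$ is therefore killed by all the $x_i^s$, for some $s$. Substituting $x\mapsto f\in\fm$ and polarizing, we see that its substitution map factors through $(\fm/\fm^{s+1})^{\ot S}$, which is finite-dimensional.\qed

\section{The Corrected Feigin--Loday Formula}

Let $\varphi_1,\ldots,\varphi_\ell$ be homogeneous generators of the invariant polynomials on $\fg$, viewed as symmetric multilinear forms. The degree of $\varphi_i$ is $m_i+1$. With $m=m_i$, the formula
$$(y_0\ot a_0)\wedge\cdots\wedge(y_m\ot a_m)\longmapsto\varphi_i(y_0,\ldots,y_m)\,da_0\wedge\cdots\wedge da_m$$
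defines a map of $\mathbf{Fin}$-modules $C_{m+1}\to Z^{m+1}$. It kills boundaries. Indeed, in the image of a boundary, the coefficient of $a_r\bigwedge_{j\neq r}da_j$ is $\pm\sum_{j\neq r}\varphi_i(\ldots,[y_r,y_j],\ldots)$, which is zero by invariance. We obtain chain maps
\begin{equation}\label{char}
\cK_\bullet\longrightarrow C_{>0}\longrightarrow D=\bigoplus_{i=1}^\ell Z^{m_i+1}[m_i+1],
\end{equation}
where $D$ has zero differential.

Let $A$ be smooth. By Lemma \ref{acyclic}, the complex $\Omega^0/Z^0\to\Omega^1\to\cdots\to\Omega^m$ is an $A$-acyclic resolution of $Z^{m+1}$. The derived tensor product of $Z^{m+1}[m+1]$ with $A^{\ot\bullet}$ therefore has $n$th homology
\begin{equation}\label{HC}
\HC^{(m)}_{n-1}(A)=\left\{\begin{array}{ll}
0&\hbox{if }n<m+1,\\
\Omega^m_A/d\Omega^{m-1}_A&\hbox{if }n=m+1,\\
\widetilde H^{2m+1-n}_{dR}(A)&\hbox{if }n>m+1,
\end{array}\right.
\end{equation}
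where $\widetilde H_{dR}$ is de Rham cohomology modulo the constants. This is the standard description of the reduced cyclic homology of a smooth algebra \cite[Section 4.6]{Lo}. The terms of $\cK_\bullet$ and $C_{>0}$ are also $A$-acyclic. So (\ref{char}) induces the Hurewicz map $K_n(A)\to H_n(\fg\ot A,\fg)$, followed by the map (\ref{FLmap}).

\begin{theorem}\label{main}
There are nonnegative integers $t_{n,\lambda}$, depending only on $\fg$, with the following properties.
\begin{enumerate}
\item[{\rm(1)}] For each $n$, only finitely many $t_{n,\lambda}$ are nonzero, and $t_{n,\lambda}=0$ unless $\lambda_2\geq2$.
\item[{\rm(2)}] For every smooth algebra $A$ and every $n\geq2$, there is a natural exact sequence
$$0\longrightarrow T_n(A)\longrightarrow K_n(A)\longrightarrow\bigoplus_{i=1}^\ell\HC^{(m_i)}_{n-1}(A)\longrightarrow0.$$
The space $T_n(A)$ has a finite natural filtration whose quotients are the $S_\lambda\Omega^1_A$, each occurring $t_{n,\lambda}$ times.
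\end{enumerate}
\end{theorem}

\proof We first study the map of $\mathbf{Fin}$-modules $K_n\to D_n$. Let $B=k[x,\xi]$ be the free supercommutative algebra on one even and one odd variable. The second map in (\ref{char}) extends to a map of coalgebras $C(B)\to\Sym D\at B$, which is a quasi-isomorphism by Theorem \ref{FGT}. By Proposition \ref{quillen}, the map $K_n\at B\to D_n\at B$ is bijective.

The functor $M\mapsto M\at B$ is exact. By (\ref{free}), it does not kill a module having a Specht module of hook shape in one of its values. The lowest nonzero value of $Z^j$ has shape $(1^j)$, and that of $\Omega^\lambda$ has shape $\lambda$. Thus neither the kernel nor the cokernel of $K_n\to D_n$ has a composition factor $Z^j$, or a composition factor $\Omega^\lambda$ with $\lambda$ a hook. Since $D_n$ is a sum of copies of $Z^n$, the cokernel is zero. By Theorem \ref{locality}, the kernel $\cT_n$ has finite length, and all its composition factors are of the form $\Omega^\lambda$ with $\lambda_2\geq2$. Let $t_{n,\lambda}$ be their multiplicities. This gives (1).

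Now let $A$ be smooth, and put $T_n(A)=\cT_n\at A$. By Lemma \ref{acyclic}, the module $\cT_n$ is $A$-acyclic and $T_n(A)$ has the stated filtration. The chain map $\cK_\bullet\to D$ is onto, and the homology modules of its kernel are the $\cT_n$. Taking derived tensor products with $A^{\ot\bullet}$ gives a long exact sequence
$$\cdots\longrightarrow T_n(A)\longrightarrow K_n(A)\longrightarrow\bigoplus_i\HC^{(m_i)}_{n-1}(A)\stackrel{\partial}{\longrightarrow}T_{n-1}(A)\longrightarrow\cdots.$$
We must show that $\partial=0$.

The summands with $m_i+1=n$ make up $D_n\at A$. They lie in the image of $K_n(A)$, because $K_n\at A\to D_n\at A$ is onto. The other summands are de Rham cohomology groups, on which derivations of $A$ act as zero. Since $\partial$ commutes with derivations, it maps these summands to elements of $T_{n-1}(A)$ killed by every derivation.

It is thus enough to check that a tensor $\tau\in S_\lambda\Omega^1_A$, with $\lambda\neq\emptyset$, vanishes if all its Lie derivatives do. Given a closed point $p$, choose a vector field which vanishes at $p$ and whose linear part there is the identity. The Lie derivative of $\tau$ along it has value $|\lambda|\,\tau(p)$ at $p$. Hence $\tau(p)=0$ for every $p$, and $\tau=0$.\qed

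\begin{corollary}\label{onto}
For every simple Lie algebra $\fg$ and every smooth algebra $A$, the map {\rm(\ref{FLmap})} is surjective, even on primitive elements.
\end{corollary}

\proof The surjection in Theorem \ref{main} factors through the Hurewicz map.\qed

\begin{remark}{\em
For a smooth connected curve, every $T_n(A)$ vanishes. Then $K_*(A)=\bigoplus_iH^1_{dR}(A)[2m_i]$ is concentrated in even degrees, and (\ref{ss1}) degenerates. This recovers the known homology of current algebras on curves.}
\end{remark}

\section{Higher Extensions for Twisted Forms}

Let $R$ be a finitely generated algebra. Let $\cL$ be a Lie algebra over $R$ such that $\cL\ot_RR'\cong\fg\ot R'$ for some finite Galois extension $R'/R$. We write $\cL$-{\bf mod} for the category of finite-dimensional modules over the $k$-Lie algebra $\cL$. All $\Ext$ groups in this section are Yoneda groups in categories of finite-dimensional modules. In degree one they are the groups studied in \cite{AL}.

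We first recall how these groups reduce to a local calculation. By Burnside's theorem and descent, the operators $\mathrm{ad}\,y$ generate the ring $\End_R\cL$. So every ideal of $\cL$ has the form $I\cL$, for an ideal $I$ of $R$. The extension $R'/R$ splits over each completion $\widehat R_p$. When $R/I$ is finite-dimensional, $\cL/I\cL\cong\fg\ot R/I$ is therefore a perfect Lie algebra, whose radical acts nilpotently on finite-dimensional modules. It follows that $\cL$-{\bf mod} is the category of finite-dimensional representations of the pro-algebraic group $\prod_{p\in\Max R}G(\widehat R_p)$, where $G$ is the simply connected group of $\fg$.

Every rational module is the union of its finite-dimensional submodules, so the Yoneda groups are given by rational cohomology. Let $V$ and $W$ be simple modules, with highest weights $\mu_p$ and $\nu_p$ at the point $p$. The K\"unneth formula gives a restricted tensor product
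\begin{equation}\label{kunneth}
\Ext^*(V,W)={\bigotimes_{p\in\Max R}}'\ \Ext^*_p\big(L(\mu_p),L(\nu_p)\big),
\end{equation}
where $\Ext_p$ is taken in the category of modules supported at $p$.

Suppose that $p$ is a smooth point of dimension $d$. Choose local coordinates, and put $A=k[x_1,\ldots,x_d]$ and $U=L(\mu)\ot L(\nu)^*$. The rational cohomology of a unipotent group is the cohomology of its Lie algebra \cite{Ho}. Hence $\Ext^n_p(L(\mu),L(\nu))$ is the graded dual of $H_n(\fg\ot A,\fg;U)$, for the grading by polynomial degree. We call this degree the {\em weight}, and write $e^n_N$ for the dimension of the part of weight $N$. Put
$$h(t)=\sum_{n,N}e^n_Nt^N,\qquad\Phi(t)=\sum_{n,N}(-1)^ne^n_Nt^N.$$
These series do not depend on $k$, and they converge for $|t|<1$. We write $\zeta$ for the Riemann zeta function.

\begin{proposition}\label{euler}
Suppose that $d\geq2$ and $\mu-\nu\in Q$, and let $\omega=e^{i\pi/(d+1)}$. As $r\to0^+$,
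$$\log|\Phi(e^{-r\omega})|\sim\zeta(d+1)\,\dim\fg\,\re(\omega)\,r^{-d}.$$
\end{proposition}

\proof The module $U$ is a representation of the compact adjoint group. Computing the Euler characteristic on chains, we obtain an integral over that group:
\begin{equation}\label{integral}
\Phi(t)=\int\ch_U(g)\exp\Big(\sum_{n\geq1}a_n\ch_\fg(g^n)\Big)dg,\qquad a_n=-\frac{(1-t^n)^{-d}-1}{n}.
\end{equation}
For $t=e^{-r\omega}$, the relation $\omega^{d+1}=-1$ gives
$$a_n=\omega\,r^{-d}n^{-d-1}\eta(nr),\qquad\eta(y)=(y\omega)^d\big((1-e^{-y\omega})^{-d}-1\big).$$
The function $\eta$ is continuous on $[0,\infty)$, has $\eta(0)=1$, and decays exponentially. In particular, $\sum a_n\sim\zeta(d+1)\,\omega\,r^{-d}$.

For $g$ in a maximal torus, let $\theta_\alpha\in[-\pi,\pi]$ be the argument of $\alpha(g)$. The exponential in (\ref{integral}) is
$$\exp\Big(\dim\fg\sum_na_n\Big)\exp\Big(-\sum_\alpha\psi(\theta_\alpha)\Big),\qquad\psi(u)=\sum_na_n(1-\cos nu),$$
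where $\alpha$ runs over all roots. The first factor has the claimed size. Let $J$ be the integral of $\ch_U$ times the second factor. We show that $\log|J|=O(\log(1/r))$.

Choose $\epsilon>0$ such that $\re(\omega\eta)$ is positive on $[0,\epsilon]$, and define $\sigma>0$ by
$$\sigma^{-2}=r^{-d}\sum_{n\leq\epsilon/r}n^{1-d}.$$
Then $\sigma/r\to0$; for $d=2$ this uses the divergence of the harmonic series. The terms with $n>\epsilon/r$ satisfy $\sum|a_n|=O(1)$ and $\sum n^2|a_n|=O(r^{-2})$. We claim that, for some constants $c,c'>0$ and all small $r$:
\begin{enumerate}
\item[(a)] $\psi(\sigma s)\to\omega s^2/2$ for each fixed real $s$;
\item[(b)] $\re\psi(u)\geq c\,u^2/\sigma^2-c'$ for $|u|\leq r^{1/2}$;
\item[(c)] $\re\psi(u)\geq c\,r^{1-d}-c'$ for $r^{1/2}\leq|u|\leq\pi$.
\end{enumerate}
In (a), the terms with $n>\epsilon/r$ contribute $O(\sigma^2/r^2)$. In the others, $n\sigma s\to0$ uniformly, and the average of $\eta(nr)$ with weights $n^{1-d}$ tends to $1$. In (b) and (c), the terms with $n>\epsilon/r$ have bounded sum, and the others have nonnegative real part. For (b), keep those with $n\leq r^{-1/2}$. They satisfy $1-\cos nu\geq(nu)^2/3$ and account for at least a third of the sum defining $\sigma^{-2}$. For (c), keep only $n=1$.

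By (b) and (c), the set where some $|\theta_\alpha|$ exceeds $r^{1/2}$ contributes $O(\exp(-c\,r^{1-d}))$ to $J$. As the group is adjoint, the complement is a small neighbourhood of the identity in the torus. There we substitute $g=\exp(i\sigma s)$, with $s\in\fh_{\mathbb R}$. Weyl's integration formula and dominated convergence show that $J/\sigma^{\dim\fg}$ tends to a positive multiple of
$$\int_{\fh_{\mathbb R}}\exp\Big(-\frac\omega2\sum_\alpha\alpha(s)^2\Big)\prod_{\alpha>0}\alpha(s)^2\,ds.$$
By homogeneity, this is a positive multiple of $\omega^{-(\dim\fg)/2}$, so it is nonzero.\qed

\begin{theorem}\label{ext}
Let $p$ be a smooth point of dimension $d\geq2$, and write $\Ext^n=\Ext^n_p(L(\mu),L(\nu))$. Then $\Ext^n\neq0$ for some $n$ if and only if $\mu-\nu\in Q$. In that case, let $\delta$ be the least such $n$.
\begin{enumerate}
\item[{\rm(1)}] The spaces $\Ext^\delta$ and $\Ext^{\delta+1}$ are finite-dimensional.
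\item[{\rm(2)}] For every $j\geq1$, as $N\to\infty$,
$$\sum_{i\leq N}e^{\delta+2j}_i\sim\dim\Ext^\delta\cdot\frac{(d-1)^j}{j!\,(dj)!}\,N^{dj},\qquad\sum_{i\leq N}e^{\delta+2j+1}_i=O(N^{dj}).$$
\item[{\rm(3)}] As $b\to0^+$,
$$\cos^{d+1}\Big(\frac{\pi}{d+1}\Big)-o(1)\ \leq\ \frac{b^d\log h(e^{-b})}{\zeta(d+1)\dim\fg}\ \leq\ 1-2^{-d}+o(1).$$
\end{enumerate}
\end{theorem}

\proof If $\mu-\nu\notin Q$, the centre of $G$ acts on $U$ by a nontrivial character, and the relative chain complex is zero. If $\mu-\nu\in Q$, then $\Phi\neq0$ by Proposition \ref{euler}.

We use the spectral sequence (\ref{ss2}), which respects weights. Since $K_*(A)$ starts in degree $2$, the lowest nonzero $E_n(A,U)$ survives. It is therefore $E_\delta(A,U)$, and it is dual to $\Ext^\delta$. By Theorem \ref{locality}, each $E_n(A,U)$ is finite-dimensional, and the part of $K_n(A)$ of weight at most $N$ has dimension $O(N^d)$. In total degrees $\delta+2j$ and $\delta+2j+1$, the first page has finitely many summands, each with at most $j$ factors from $K_*(A)$. This proves (1) and the second estimate in (2).

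In total degree $\delta+2j$, the only summand with $j$ such factors is
$$E_\delta(A,U)\ot\Sym^jK_2(A).$$
It receives no differential, since its source would have more than $j$ factors. The differentials leaving it land in total degree $\delta+2j-1$. In weights at most $N$, their targets have dimension $O(N^{d(j-1)})$, as do the other summands of total degree $\delta+2j$. So the displayed summand gives the leading term. Now $K_2(A)=H_2(\fg\ot A,\fg)=\Omega^1_A/dA$ by \cite{Ka}, and this space has Hilbert series $1+(dt-1)/(1-t)^d$. The Hilbert series of its $j$th symmetric power has leading pole $(d-1)^j/\big(j!\,(1-t)^{dj}\big)$, and its other poles are roots of unity of smaller order. This completes the proof of (2).

The lower bound in (3) follows from Proposition \ref{euler} and the inequality $|\Phi(t)|\leq h(|t|)$, with $b=r\re(\omega)$. For the upper bound, counting chains gives
$$\log h(t)\leq\log\dim U+\dim\fg\sum_{n\geq1}\frac{(-1)^{n-1}}{n}\big((1-t^n)^{-d}-1\big).$$
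At $t=e^{-b}$, the sum is asymptotic to $(1-2^{-d})\zeta(d+1)b^{-d}$.\qed

\begin{corollary}
Suppose that $R$ is smooth, with all components of dimension at least $2$. Two simple objects $V$ and $W$ of $\cL$-{\bf mod} lie in the same block if and only if $\Ext^n(V,W)\neq0$ for some $n$.
\end{corollary}

\proof By \cite[Theorem 5.1]{AL}, they lie in the same block exactly when $\mu_p-\nu_p\in Q$ for all $p$. Apply (\ref{kunneth}) and Theorem \ref{ext}.\qed

The growth estimates also show that the corrections in Theorem \ref{main} cannot be confined to finitely many degrees.

\begin{corollary}\label{infinite}
\begin{enumerate}
\item[{\rm(1)}] For every $\fg$ and every smooth algebra $A$ of dimension at least $2$, the space $T_n(A)$ is nonzero for infinitely many $n$.
\item[{\rm(2)}] Suppose that $\fg$ is not $\mathfrak{sl}_2$ or $\mathfrak{sl}_3$, and that $A=k[x_1,\ldots,x_d]$ with $d\geq2$. Then the classes dual to {\rm(\ref{FLmap})} do not generate the algebra $\Ext^*_p(k,k)$.
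\end{enumerate}
\end{corollary}

\proof For (1), it suffices to show that partitions with two rows occur in infinitely many $\cT_n$. Suppose not, and take $d=2$ and $U=k$. The alternating sum of the Hilbert series of the $K_n(k[x_1,x_2])$ is then $f(t)=q(t)/(1-t)^2$, for a polynomial $q$ with $q(0)=0$. By (\ref{ss1}), $\log\Phi(t)=\sum_nf(t^n)/n$. Hence
$$\beta^2\log\Phi(e^{-\beta})\longrightarrow q(1)\zeta(3)$$
as $\beta\to0$ along any ray in the open right half-plane. Proposition \ref{euler} forces $q(1)=-\dim\fg$.

For real $\beta$, all the $a_n$ in (\ref{integral}) are negative. We also have $\int\ch_\fg(g)\,dg=0$ and $\ch_\fg\leq\dim\fg$. Jensen's inequality gives
$$\log\Phi(e^{-\beta})\geq\dim\fg\sum_{n\geq2}a_n\sim-\dim\fg\,(\zeta(3)-1)\,\beta^{-2},$$
which is a contradiction.

For (2), we may assume that $d=2$, since $k[x_1,x_2]$ is a retract of $A$. The right-hand side of (\ref{FLmap}) is then $\Omega^1_A/dA\cong\Omega^2_A$ for $n=2$, and zero otherwise. The logarithm of the Hilbert series of the symmetric algebra on this vector space is asymptotic to $\zeta(3)b^{-2}$ at $t=e^{-b}$. Theorem \ref{ext}(3) gives the larger lower bound $\frac18\dim\fg\,\zeta(3)b^{-2}$ for the whole algebra, since $\dim\fg>8$.\qed

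\begin{remark}{\em
Classes which are not generated by cyclic cocycles were found by Chang and Lin \cite{CL}, using a computer, for $\mathfrak{sl}_2$ and a superalgebra with two even and three odd variables. Corollary \ref{infinite} shows that two even variables already suffice for all but the two smallest simple Lie algebras.}
\end{remark}

\begin{remark}{\em
If $\nu-\mu$ is a simple root, then $\delta=1$ and $\dim\Ext^1=d$ by \cite[Theorem 5.1]{AL}. Consider the Margaux algebra, a twisted form of $\mathfrak{sl}_2$ over a two-dimensional torus. At each point, the part of $\Ext_p^{2j+1}(L(a),L(a+2))$ of weight at most $N$ has dimension asymptotic to $2N^{2j}/\big(j!\,(2j)!\big)$, whatever the value of $a$.}
\end{remark}

\appendix
\section{Appendix: Results Used in the Proofs}

Write $C_*(L)=\Sym(L[1])$ for the Chevalley--Eilenberg coalgebra of a dg Lie algebra $L$. Quillen \cite[Appendix B]{Qu69} proved that the natural maps $C\to C_*(\cQ(C))$ and $\cQ(C_*(L))\to L$ are quasi-isomorphisms, for simply connected $C$ and positively graded $L$. No finiteness hypothesis is needed, and the same holds for super vector spaces.

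\begin{proposition}\label{quillen}
Let $C$ and $C'$ be simply connected coalgebras.
\begin{enumerate}
\item[{\rm(1)}] A quasi-isomorphism $C\to C'$ induces isomorphisms of homotopy groups.
\item[{\rm(2)}] We have $\pi_*(C\ot C')=\pi_*(C)\oplus\pi_*(C')$. If $D$ lies in degrees at least $2$ and $\Sym D$ has zero differential, then $\pi_*(\Sym D)=D$.
\item[{\rm(3)}] There is a natural spectral sequence with first page $\Sym\pi_*(C)$ which converges to $H_*(C)$. Its differentials strictly lower word length.
\end{enumerate}
\end{proposition}

\proof For (1), filter $\cQ$ by bracket length. For (2), use (1), the identity $C_*(L)\ot C_*(L')=C_*(L\times L')$, and the abelian Lie algebra $D[-1]$. For (3), filter $C_*(\cQ(C))$ by word length. Both filtrations are finite in each degree.\qed

\begin{theorem}{\bf\cite[Section 8.1]{SS}}\label{noether}
Subfunctors of finitely generated contravariant functors from finite sets and surjections to vector spaces are finitely generated.
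\end{theorem}

The same follows for $\mathbf{Fin}$-modules. Indeed, on restriction to surjections, the module represented by $[r]$ becomes the sum of the functors represented by the subsets of $[r]$.

\begin{theorem}{\bf\cite{GL}}\label{GL}
Each $H_n(\fg\ot xk[x])$ is finite-dimensional, and it has no $\fg$-invariants for $n>0$. Thus $H_n(\fg[x],\fg;V)$ is finite-dimensional for every finite-dimensional evaluation module $V$ at $0$, and $H_*(\fg[x],\fg)=k$.
\end{theorem}

\begin{theorem}{\bf\cite[Theorem B]{FGT}}\label{FGT}
The Feigin--Loday formula holds for $B=k[x,\xi]$, with $x$ even and $\xi$ odd. That is, the graded dual of $H_*(\fg\ot B,\fg)$ is the free graded supercommutative algebra on the graded dual of $D\at B$, through the map {\rm(\ref{char})}.
\end{theorem}

To compare with the statement in \cite{FGT}, write a current as $\psi(x)+\xi\sigma(x)$. The generators given there are the coefficients of $\varphi_i(\sigma,\ldots,\sigma)$ and of $\varphi_i(\sigma,\ldots,\sigma,d\psi)$. These are the independent components of the closed forms in (\ref{char}).

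\end{document}
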